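\documentclass[11pt,twoside,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\restrict}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title{Symmetric measures split in dimensions at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

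\begin{document}

\begin{abstract}
A Radon measure on $\R^n$ is symmetric if every ball centered on its support has its barycenter at its center. We prove that for $n\le 6$ every symmetric measure is the product of Lebesgue measure on a subspace and a discrete measure on the orthogonal complement. This extends a theorem of Mattila in the plane. The same conclusion holds for every $n$ if the support has dimension at most three or codimension at most one. The proof rests on a study of the singularities of the mass of a ball as a function of its radius.
\end{abstract}

\maketitle

\section{Introduction and Notation}\label{sec:intro}

A nonzero Radon measure $\mu$ on $\R^n$ is called \emph{symmetric} if
\begin{equation}\label{sym}
\int_{B(x,r)}(y-x)\,d\mu(y)=0\qquad\text{for all $x\in\supp(\mu)$ and $r>0$,}
\end{equation}
where $B(x,r)$ is the closed ball. In other words, every point of the support is in equilibrium under every compactly supported radial force law. The simplest examples are Lebesgue measure on a plane and counting measure on a lattice.

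Symmetric measures were introduced by Mattila \cite{mat:cauchy}. They arise as tangent measures of measures whose Cauchy or Riesz transforms exist in the principal value sense, and one is led to the following problem: \emph{what does a symmetric measure look like if it is not discrete?} Mattila answered this in the plane. Such a measure is either a multiple of Lebesgue measure or a sum of multiples of the length measures on parallel lines. In $\R^n$, Mattila and Preiss \cite{mp} proved that a symmetric measure is flat if the mass of the balls $B(x,r)$ centered on its support is comparable to $r^m$. Variants of \eqref{sym} have been studied by Jaye, Nazarov and Tolsa \cite{jnt}, Jaye and Merch\'an \cite{jm} and Villa \cite{villa}. Without growth assumptions the arguments of \cite{mp} give information on $\mu$ at large scales. They do not rule out, for example, a curved submanifold which spreads through space like a triply periodic surface. We know of no published analogue of Mattila's description for any $n\ge3$. The natural candidate is the following.

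\begin{definition}\label{def:split}
A measure $\mu$ on $\R^n$ \emph{splits} if there are a linear subspace $W$ of dimension $k\in\{0,\dots,n\}$, a closed discrete set $\Lambda\subset W^\perp$ and numbers $\theta_a>0$ such that
$$
\mu=\sum_{a\in\Lambda}\theta_a\,\cH^k\restrict(W+a).
$$
\end{definition}

Here $\cH^k$ is Hausdorff measure, normalized to give the unit ball of $\R^k$ its volume $\omega_k$. We fix some further notation. If $M$ is a submanifold of $\R^n$, then $P_y$ is the orthogonal projection onto $T_yM$, $A$ is the second fundamental form, and $D(y,R)$ is the open ball of the intrinsic metric. The shape operator of a normal vector $\nu$ is defined by $A_\nu v\cdot w=A(v,w)\cdot\nu$. For $x\in\R^n$ we put
$$
\varphi_x(y)=|y-x|^2 .
$$
A point $y\in M$ is a critical point of $\varphi_x|_M$ exactly when $x-y$ is normal to $M$ at $y$. The Hessian at such a point is $2H_{x,y}$, where
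\begin{equation}\label{hess}
H_{x,y}=I-A_{x-y}\colon T_yM\to T_yM .
\end{equation}
The index of $y$ is the number of negative eigenvalues of $H_{x,y}$. If $M$ is minimal, then
\begin{equation}\label{trace}
\tr H_{x,y}=\dim M .
\end{equation}

We can now state our main result.

\begin{theorem}\label{main}
Let $\mu$ be a symmetric measure on $\R^n$. Then $\mu$ splits in each of the following cases:
\begin{itemize}
\item[(i)] $n\le6$;
\item[(ii)] $\supp(\mu)$ has Hausdorff dimension at most $3$;
\item[(iii)] $\supp(\mu)$ has Hausdorff dimension at least $n-1$.
\end{itemize}
\end{theorem}

No assumption is made on the growth, regularity or periodicity of $\mu$. Thus the problem is settled for $n\le 6$. For $n\ge7$ our answer is partial, since supports of dimension between $4$ and $n-2$ are not covered.

We start from the argument by which Kirchheim and Preiss \cite{kp} showed that the support of a uniformly distributed measure is a real analytic variety. (Analytic functions vanishing on the support of a symmetric measure also appear in \cite{jm}.) It yields that each connected component of $\supp(\mu)$ is a minimal submanifold along which $\mu(B(x,r))$ does not depend on $x$. Theorem \ref{main} then reduces to the following statement.

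\begin{theorem}\label{flat}
Let $\mu$ be a symmetric measure on $\R^n$ and let $M$ be a connected component of $\supp(\mu)$. Suppose that $\dim M\le3$, or that $M$ has codimension at most one in its affine hull, or that $n\le6$. Then $M$ is an affine plane.
\end{theorem}

The idea of the proof is as follows. A critical point $y$ of $\varphi_x$ on the support contributes a singularity to the function $r\mapsto\mu(B(x,r))$ at $r=|y-x|$. If $M$ is curved, some of these radii move as $x$ moves in $M$, while the function stays the same. So the singularities have to cancel each other. The use of such cancellations in the study of spherical means is due to Agranovsky and Quinto \cite{aq}. Positivity of the measure does not prevent them; see Example \ref{cancel}. We show, however, that minimality forces the Hessians at all the competing critical points to share a certain number of positive and negative squares. Once these squares are integrated out, what remains is a sum of positive measures, and it cannot cancel. For $\dim M=2$ one could instead combine Proposition \ref{sheets} with the fact that minimal surfaces of constant curvature in $\R^n$ are planar, see \cite{bryant}.

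Section \ref{sec:geom} describes the geometry of the support, and Section \ref{sec:proof} contains the proofs of both theorems. In Section \ref{sec:examples} we give examples and discuss the cases which remain.

\section{Differential geometry of the support}\label{sec:geom}

Throughout, $\mu$ is a symmetric measure on $\R^n$ and $S=\supp(\mu)$.

\subsection{Sheets}

\begin{lemma}\label{growth}
There are $C$ and $N$ such that $\mu(B(0,r))\le Cr^N$ for $r\ge1$.
\end{lemma}

\begin{proof}
We may assume that the affine hull of $S$ is $\R^n$, $n\geq 1$. After a translation, $S$ contains affinely independent points $x_0,\dots,x_n$ with $\sum x_i=0$. Let $d=\max|x_i|$, and choose $c>0$ with $\max_ix_i\cdot y\ge c|y|$ for all $y$. By \eqref{sym}, the function
$$
\Psi_r(y)=\sum_{i\in J}x_i\cdot(y-x_i),\qquad J=J_r(y)=\{i:|y-x_i|\le r\},
$$
has $\mu$-integral zero. If $J$ contains all the indices, then $|y|\le r$ and $\Psi_r(y)=-\sum|x_i|^2$.

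Suppose that $J$ is nonempty and proper. Then $|y|\ge r-d$. Put $a_i=x_i\cdot y$. For $i\in J$ and $j\notin J$ we have $|y-x_i|<|y-x_j|$, so $a_i-a_j\ge-d^2/2$. Hence the largest of these differences is at least $\max a_i-\min a_i-d^2\ge c|y|-d^2$. As $\sum a_i=0$,
$$
(n+1)\sum_{i\in J}a_i=\sum_{i\in J,\,j\notin J}(a_i-a_j)\ge c|y|-C .
$$
Thus $\Psi_r(y)\ge c'r$ for some $c'>0$ and all large $r$.

For large $r$, the set $J_r(y)$ is nonempty and proper whenever $r<|y|\le r+c/2$. Therefore $\mu(B(0,r+c/2))\le(1+C/r)\mu(B(0,r))$, and the lemma follows by iteration.
\end{proof}

We call the connected components of $S$ the \emph{sheets} of $\mu$.

\begin{proposition}\label{sheets}
Each compact set meets only finitely many sheets. If $M$ is a sheet, then
\begin{enumerate}
\item the function $m_M(s)=\mu(B(x,\sqrt s))$ does not depend on $x\in M$;
\item $M$ is a properly embedded real analytic minimal submanifold without boundary, of some dimension $k$, and $\mu\restrict M=\theta\,\cH^k\restrict M$ with $\theta>0$ constant;
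\item $|A|$ is constant on $M$.
\end{enumerate}
The numbers $k$, $\theta$ and $|A|$ are determined by $m_M$.
\end{proposition}

\begin{proof}
Following \cite{kp}, let
$$
F(x,\sigma)=\int e^{-\sigma|y-x|^2}\,d\mu(y),\qquad\sigma>0 .
$$
By Lemma \ref{growth}, $F(\cdot,\sigma)$ extends to an entire function on $\C^n$. By \eqref{sym} and Fubini's theorem, $S$ is contained in
$$
Z=\{x\in\R^n:\nabla_xF(x,\sigma)=0\text{ for all }\sigma>0\}.
$$
The set $Z$ is the zero set of the real analytic function $\sum_j\ve_j|\nabla_x F(x,\sigma_j)|^2$, where the $\sigma_j$ enumerate the positive rationals and $\ve_j>0$ tends to zero fast enough. By the results of \L ojasiewicz (see \cite[Chapter 6]{krantz}), $Z$ is locally connected and is a locally finite union of connected analytic submanifolds. The function $F(\cdot,\sigma)$ is constant on each of these submanifolds, and hence, by continuity, on each component of $Z$. By uniqueness of the Laplace transform, the same is true of $\mu(B(\cdot,r))$. In particular a component of $Z$ which meets $S$ lies in $S$. So the sheets are components of $Z$. This proves the first assertion and (1).

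Let $k$ be the dimension of the analytic variety $M$. The cases $k=0$ and $k=n$ give a point and $\R^n$ respectively. Off a closed set of dimension less than $k$, $M$ is a $k$-dimensional submanifold. Let $\psi\ge0$, $\psi\not\equiv0$, be continuous with compact support in this regular part. By Fubini's theorem,
$$
m_M(r^2)\int_M\psi\,d\cH^k=\int\!\!\int_{M\cap B(y,r)}\psi\,d\cH^k\,d\mu(y)=\omega_kr^k\Big(\int_M\psi\,d\mu+o(1)\Big)
$$
as $r\to0$. Thus $m_M(r^2)/(\omega_kr^k)$ tends to some $\theta\in(0,\infty)$, and $\mu=\theta\cH^k$ on the regular part. By (1), $\mu$ has $k$-density $\theta$ at every point of $M$. So $\cH^k$-null subsets of $M$ are $\mu$-null \cite[Theorem 6.9]{mat:book}, and $\mu\restrict M=\theta\cH^k\restrict M$.

Let $X$ be a smooth vector field whose support is compact and disjoint from $S\setminus M$. Applying \eqref{sym} in each variable, we get
$$
r^{-k-2}\iint_{|y-x|\le r}(X(y)-X(x))\cdot(y-x)\,d\mu(y)\,d\mu(x)=0 .
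$$
For small $r$ only pairs of points of $M$ contribute. The normalized inner integral is uniformly bounded, and at a regular point $x$ it tends to $\theta\omega_k(k+2)^{-1}\dive_MX(x)$. Hence $\int_M\dive_MX\,d\cH^k=0$. Thus $M$ is a stationary varifold with density one at every point of its support. By Allard's regularity theorem \cite{allard}, the support of such a varifold is a smooth minimal submanifold, which is analytic by elliptic regularity. This proves (2).

Finally, on a minimal submanifold one has, by \cite{karp},
$$
\cH^k(M\cap B(x,r))=\omega_kr^k\Big(1+\frac{|A(x)|^2}{4(k+2)}\,r^2+o(r^2)\Big).
$$
This gives (3) and the last assertion.
\end{proof}

We call $m_M$ the \emph{profile} of $M$. A sheet with $|A|=0$ is an affine plane. Otherwise we say that it is \emph{curved}. A curved sheet has dimension at least two. We will use that linear functions are harmonic on a sheet $M$. Consequently, if $Q$ is an orthogonal projection, then
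\begin{equation}\label{lap}
\Delta_M|Qy|^2=2|QP_y|^2 .
\end{equation}

\begin{proposition}\label{top}
If some sheet of maximal dimension is an affine plane, then $\mu$ splits.
\end{proposition}

\begin{proof}
We may assume that this sheet is a linear subspace $W$ of dimension $k\ge1$. Write $y=(y',y'')\in W\times W^\perp$ and $\pi(y)=(y',|y''|)$. For $\sigma>0$, the projection of $e^{-\sigma|y''|^2}\mu$ onto $W$ is a tempered measure. Its convolution with $e^{-\sigma|\cdot|^2}$ is the constant $F(\cdot,\sigma)|_W$, so by taking Fourier transforms we see that it is a multiple of $\cH^k\restrict W$. By uniqueness of the Laplace transform, $\pi_\#\mu$ is the product of $\cH^k\restrict W$ and a measure on $[0,\infty)$.

Remove from $\mu$ all the sheets which are translates of $W$, and call the remainder $\mu_1$. Then $\pi_\#\mu_1$ is again such a product. Suppose that $\mu_1\ne0$. As $\pi$ is proper, $\pi(\supp(\mu_1))$ contains $W\times\{\rho\}$ for some $\rho$. There are countably many sheets, so one of the remaining sheets $M$ satisfies $\cH^k(M\cap\{|y''|=\rho\})>0$. Since $\dim M\le k$, we get $\dim M=k$, and $|y''|^2$ is constant on $M$ by analyticity. By \eqref{lap}, $M$ is a translate of $W$, a contradiction.
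\end{proof}

\subsection{Limits of translates}

Let $M$ be a curved sheet of dimension $k$ and let $x_j\in M$. The measures $\mu(\cdot+x_j)$ all give the same mass to $B(0,r)$, so a subsequence converges weakly to a nonzero measure $\mu'$. This measure is symmetric. Indeed, \eqref{sym} is equivalent to the same identity with continuous compactly supported radial weights, and each point of $\supp(\mu')$ is a limit of points of $S-x_j$.

The submanifolds $M-x_j$ are complete and minimal, with the same constant $|A|$. By the standard compactness theorem for minimal immersions of bounded curvature, a further subsequence converges smoothly, on intrinsic balls about $0$, to an immersion of a complete connected $k$-manifold. Every point $z$ of its image satisfies $\mu'(B(z,\sqrt s))=m_M(s)$. So the image lies in a sheet $M'$ of $\mu'$ with profile $m_M$. By Proposition \ref{sheets}, $M'$ is curved and has dimension $k$, and by completeness the immersion is a covering of $M'$. We call $(\mu',M')$ a \emph{limit} of $(\mu,M)$.

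Let $V(M)$ be the sum and $L(M)$ the intersection of all the tangent spaces of $M$. Thus the affine hull of $M$ is a translate of $V(M)$. For every limit,
$$
V(M')\subset V(M)\qquad\text{and}\qquad L(M')\supset L(M).
$$
We call a curved sheet \emph{reduced} if both inclusions are equalities for all its limits. Starting from any curved sheet, we reach a reduced one of the same dimension by taking finitely many limits.

\begin{lemma}\label{reduced}
Let $M$ be a reduced sheet with $0\in M$, and let $V=V(M)$. There are $R_0,c_0>0$ such that
\begin{enumerate}
\item every point of $V$ is within distance $R_0$ of $M$;
\item for every $x\in M$ and every unit vector $e\in V$ there is $z\in D(x,R_0)$ with $|P_ze|\ge c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p_j\in V$ and $\dist(p_j,M)\to\infty$, and let $x_j\in M$ be nearest to $p_j$. A limit $M'$ along $x_j$ contains $0$ and lies in a half-space $\{e\cdot y\le0\}$, where $e\in V$ is a unit vector. By the maximum principle $M'\subset e^\perp$, contrary to $V(M')=V$. This proves (1). If (2) fails for all $R_0$ and $c_0$, some limit has all its tangent spaces orthogonal to a unit vector of $V$, which is impossible for the same reason.
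\end{proof}

\subsection{Normal lines through distant points}

We need normal lines which fill large balls, also when all the shape operators are singular. To obtain them we use the classical fact that the fibers of a degenerate Gauss map are affine.

\begin{lemma}\label{far}
Let $M$ be a curved sheet with $0\in M$, and let $V=V(M)$. Let $e\in V$ be a unit normal at $y_0\in M$ such that $A_e$ has the largest rank among all the shape operators of $M$. Given $R>0$, there is $C$ with the following property. For all large $r$ there is a continuous map
$$
y\colon V\cap B(y_0+re,R)\to M\cap B(y_0,C)
$$
such that $y(x)$ is a nondegenerate critical point of $\varphi_x|_M$ whose index is the number of positive eigenvalues of $A_e$. In particular $(x-y(x))/r\to e$ uniformly as $r\to\infty$.
\end{lemma}

\begin{proof}
Consider the map $G(y,\nu)=\nu$ from the normal bundle of $M$ in $V$ to $V$. At $(y,\nu)$ its differential has kernel $\ker A_\nu\times\{0\}$ and image $V\cap(\ker A_\nu)^\perp$. Near $(y_0,e)$ it has constant rank. So $G$ maps a neighborhood of this point onto a connected analytic submanifold $E\subset V$, and it has an analytic section $\nu\mapsto(\eta(\nu),\nu)$ with $\eta(e)=y_0$.

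Let $K(\nu)=V\cap(T_\nu E)^\perp$. Along the local fiber over $\nu$ we have $\ker A_\nu=K(\nu)$, so this fiber is an open subset of the plane $\eta(\nu)+K(\nu)$. Since $M$ is closed and analytic, the whole plane lies in $M$, and $\nu$ is normal to $M$ along it. The connected manifold
$$
\mathcal N=\{(y,\nu):\nu\in E,\ y\in\eta(\nu)+K(\nu)\}
$$
is mapped submersively onto $E$ by $G$. Hence $G$ has its largest possible rank at every point of $\mathcal N$. So $A_\nu$ has constant rank, and therefore constant signature, on $\mathcal N$.

Let $\Pi$ be the nearest point projection onto $E$, defined near $e$. For $x\in V\cap B(y_0+re,R)$ and large $r$, the map $z\mapsto(x-\eta(\Pi z))/r$ is a contraction of a small closed ball about $e$ in $V$. Its fixed point $z$ depends continuously on $x$, and $|z-e|=O(1/r)$. Put $\nu=\Pi z$ and $y(x)=\eta(\nu)+r(z-\nu)$. Then $x=y(x)+r\nu$, and $(y(x),\nu)$ stays in a compact subset of $\mathcal N$ independent of $r$. On this subset the nonzero eigenvalues of $A_\nu$ are bounded away from zero. Since $H_{x,y(x)}=I-rA_\nu$, the lemma follows.
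\end{proof}

\section{Critical spheres and the proof of the splitting theorem}\label{sec:proof}

From now on, a critical point of $\varphi_x$ means a critical point of its restriction to some sheet. Isolated points of $S$ count as nondegenerate critical points. An analytic function is locally constant on its critical set, and $\varphi_x$ is proper. So its critical values form a discrete set, off which $s\mapsto\mu(B(x,\sqrt s))$ is smooth. Thus for each sheet $M$ the set
$$
\cD_M=\{s>0:m_M\text{ is not $C^\infty$ in any neighborhood of }s\}
$$
is discrete. The next lemma is our criterion for the absence of cancellation. Note that it places no upper bound on the degeneracy of the competing critical points, or on the dimension of their sheets.

\begin{lemma}\label{nocancel}
Let $x$ lie on a sheet $M$, let $s_0>0$, and let $\mathcal C$ be the set of critical points of $\varphi_x$ with value $s_0$. Then $s_0\in\cD_M$ in each of the following cases.
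\begin{enumerate}
\item Some point of $\mathcal C$ lies on a sheet of dimension at most one.
\item There are integers $p,q\ge0$, $p+q\geq1$, with the following two properties.
\begin{itemize}
\item For every $y\in\mathcal C$ on a sheet of dimension at least two, $H_{x,y}$ has at least $p$ positive and at least $q$ negative eigenvalues.
\item For some $y_*\in\mathcal C$, $H_{x,y_*}$ is invertible and has signature $(p+p',q+q')$, where $p',q'\in\{0,1\}$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the sphere $\{\varphi_x=s_0\}$ contains an atom or is tangent to a line in $S$. So $m_M(s_0+\ve)-m_M(s_0-\ve)\ge c\sqrt\ve$, and $s_0\in\cD_M$.

In case (2) we may therefore assume that (1) fails. Suppose that $m_M$ is smooth near $s_0$. Let $\chi\ge0$ be a smooth function supported in a small neighborhood of $s_0$, with $\chi(s_0)=1$. Then
$$
I(\lambda)=\int e^{i\lambda\varphi_x}\chi(\varphi_x)\,d\mu
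$$
decays faster than any power of $\lambda$. By the Morse lemma with parameters \cite[Lemma C.6.1]{hor3}, near each point of $\mathcal C$ there are coordinates $(u,w)\in\R^{p+q}\times\R^l$ on its sheet, centered at that point, in which
$$
\varphi_x=Q(u)+g(w),\qquad Q(u)=u_1^2+\dots+u_p^2-u_{p+1}^2-\dots-u_{p+q}^2 .
$$
Here $l$ and $g$ depend on the point but $Q$ does not. Cover the compact set $S\cap\{\varphi_x=s_0\}$ by finitely many such charts and finitely many charts without critical points. If the support of $\chi$ is small enough, a partition of unity splits $I(\lambda)$ into integrals over these charts. We include a chart centered at $y_*$, whose cutoff function is positive at $y_*$.

Charts without critical points give rapidly decaying terms. In each of the other charts we have a smooth compactly supported amplitude $a\ge0$. Stationary phase in $u$ \cite[Lemma 7.7.3]{hor1} shows that, as $\lambda\to+\infty$, the chart contributes
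$$
\kappa\lambda^{-(p+q)/2}\Big(\int e^{i\lambda g(w)}\Big[a(0,w)+\frac{i}{4\lambda}\,Q(\partial_u)a(0,w)\Big]dw+O(\lambda^{-2})\Big).
$$
The constant $\kappa=\pi^{(p+q)/2}e^{i\pi(p-q)/4}$ is the same for all charts. Let $\alpha$ and $\beta$ be the sums over the charts of $g_\#(a(0,w)\,dw)$ and $g_\#(\frac14Q(\partial_u)a(0,w)\,dw)$ respectively. These are finite measures on $\R$, with $\alpha$ positive and $\beta$ real, and
\begin{equation}\label{ab}
\int e^{i\lambda s}\,d\alpha(s)=-\frac i\lambda\int e^{i\lambda s}\,d\beta(s)+O(\lambda^{-2})
\end{equation}
for $\lambda\ge1$. By complex conjugation \eqref{ab} also holds for $\lambda\le-1$.

Multiply by $e^{-i\lambda s_0-\ve^2\lambda^2}$ and integrate in $\lambda$. The range $|\lambda|\le1$ gives a bounded contribution to the left side, and the integrals $\int_1^\infty\lambda^{-1}\sin(\lambda t)e^{-\ve^2\lambda^2}d\lambda$ are bounded uniformly in $t$ and $\ve$. Hence $\ve^{-1}\int e^{-(s-s_0)^2/(4\ve^2)}\,d\alpha(s)$ is bounded. Since $\alpha$ is a sum of positive measures, in the chart centered at $y_*$ we obtain
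\begin{equation}\label{sublevel}
\int_{\{|g-s_0|\le\ve\}}a(0,w)\,dw\le C\ve .
\end{equation}
In this chart $a(0,0)>0$, and $g$ has a nondegenerate critical point at $0$ with value $s_0$ and signature $(p',q')$. So the left side of \eqref{sublevel} is at least a positive multiple of $1$, $\sqrt\ve$ or $\ve\log(1/\ve)$, according as $p'+q'$ is $0$, $1$ or $2$. This is a contradiction for small $\ve$.
\end{proof}

By the implicit function theorem, a nondegenerate critical point of $\varphi_x$ persists and depends analytically on $x$. We now compare it with the other critical points on the same sphere.

\begin{lemma}\label{partners}
Let $U$ be a connected open subset of a sheet $M$. Let $y\colon U\to S$ be an analytic map such that $y(x)\ne x$ is a nondegenerate critical point of $\varphi_x$, and put $\Phi(x)=|y(x)-x|^2$. Then
\begin{equation}\label{grad}
\nabla_M\Phi(x)=2P_x(x-y(x)).
\end{equation}
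If $\Phi$ is not constant, then the following hold for almost every $x\in U$. We write $y=y(x)$ and let $T$ be the differential of $y(\cdot)$ at $x$.
\begin{enumerate}
\item $\Phi(x)\notin\cD_M$, and $\varphi_x$ has a critical point other than $y$ with value $\Phi(x)$.
\item If $y'$ is any critical point of $\varphi_x$ with value $\Phi(x)$, then $y'-y$ is normal to $M$ at $x$. Moreover there is a linear map $T'\colon T_xM\to T_{y'}S$ such that, for all $v\in T_xM$,
\begin{equation}\label{second}
H_{x,y'}T'v=P_{y'}v\qquad\text{and}\qquad T'v\cdot v=Tv\cdot v-A_{y'-y}v\cdot v .
\end{equation}
Here $A_{y'-y}$ is the shape operator of $M$ at $x$. Also $H_{x,y}Tv=P_yv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{grad} holds because $x-y(x)$ is orthogonal to the image of $T$. Assume that $\Phi$ is not constant. Then $\Phi^{-1}(\cD_M)$ is a null set. If $y$ were the only critical point with value $\Phi(x)$, then Lemma \ref{nocancel}, with $(p,q)$ the signature of $H_{x,y}$, would give $\Phi(x)\in\cD_M$. This proves (1).

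Consider the set of pairs $(x,y')\in U\times S$ such that $y'$ is a critical point of $\varphi_x$ with value $\Phi(x)$. It is an analytic variety, and so a countable union of analytic submanifolds. By Sard's theorem, almost every $x$ is a regular value of the projections of all these submanifolds to $U$. For such $x$, every $y'$ as in (2) extends to a smooth family $y'(z)$ of critical points of $\varphi_z$ with value $\Phi(z)$, defined for $z\in M$ near $x$. Let $T'$ be its differential at $x$.

Formula \eqref{grad} applies to this family as well, so $y'(z)-y(z)$ is a normal field along $M$. Differentiating it and taking tangential components gives the second identity in \eqref{second}. The field $z-y'(z)$ is normal to $S$ at $y'(z)$. Differentiating it gives $P_{y'}v-T'v=-A_{x-y'}T'v$, which by \eqref{hess} is the first identity. The same computation applies to $y(\cdot)$.
\end{proof}

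\begin{corollary}\label{chord}
Let $x_0$ lie on a sheet $M$ and let $y_0\ne x_0$ be a nondegenerate critical point of $\varphi_{x_0}$. Then $y_0-x_0\notin T_{x_0}M$.
\end{corollary}

\begin{proof}
There is a neighborhood $O$ of $y_0$ in $S$ in which $\varphi_x$ has exactly one critical point $y(x)$ for each $x$ near $x_0$. Suppose that $y_0-x_0\in T_{x_0}M$. Then $\Phi$ is not constant, by \eqref{grad}. By Lemma \ref{partners} there are points $x\in M$ arbitrarily close to $x_0$ and critical points $y'\ne y(x)$ of $\varphi_x$ such that $y'-x$ and $y(x)-x$ have the same length and the same projection to $T_xM$. Hence
$$
|y'-y(x)|\le2\,|(I-P_x)(y(x)-x)| .
$$
The right side tends to zero as $x\to x_0$. So $y'\in O$ for $x$ close to $x_0$, a contradiction.
\end{proof}

The three cases of Theorem \ref{flat} are treated in the next three propositions.

\begin{proposition}\label{hyper}
A curved sheet has codimension at least two in its affine hull.
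\end{proposition}

\begin{proof}
Suppose not. Passing to limits, we may assume that $M$ is reduced, that $0\in M$, and that $M$ is a hypersurface in $V=V(M)$. Being properly embedded, it has a unit normal field $N$ in $V$. Choose $y_0$ and $e$ as in Lemma \ref{far}.

Given $j\in\mathbb N$, apply that lemma with $R=j+R_0$ and with $r$ so large that $|(x-y(x))/r-e|\le1/(2j)$. By Lemma \ref{reduced} there is $x_j\in M\cap B(y_0+re,R_0)$. By Corollary \ref{chord}, the continuous function $N(x)\cdot(x-y(x))$ has no zero on the connected set $D(x_j,j)$. Hence, for a suitable choice of sign, $\pm N\cdot e\ge-1/(2j)$ on $D(x_j,j)$.

A limit $M'$ along $x_j$ therefore has a unit normal field $N'$ with $u=N'\cdot e\ge0$. The function $u$ satisfies the Jacobi equation $\Delta u+|A|^2u=0$, so either $u\equiv0$ or $u>0$. In the first case $e\in L(M')=L(M)$, which is impossible because $e$ is normal to $M$ at $y_0$. In the second case, multiplying the equation by $\psi^2/u$ and integrating by parts gives the stability inequality
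$$
|A|^2\int_{M'}\psi^2\,d\cH^k\le\int_{M'}|\nabla\psi|^2\,d\cH^k
$$
for compactly supported Lipschitz functions $\psi$, where $k=\dim M$. A radial cutoff yields
$$
\cH^k(M'\cap B(0,2R))\ge|A|^2R^2\,\cH^k(M'\cap B(0,R))
$$
for all $R$. As $|A|$ is a positive constant, this contradicts Lemma \ref{growth}.
\end{proof}

\begin{proposition}\label{low}
{\rm(1)} There is no curved sheet of dimension at most three.

{\rm(2)} If $\mu$ has a reduced sheet of dimension four, then some sheet of $\mu$ of dimension at least two has an invertible shape operator.
\end{proposition}

\begin{proof}
Suppose that $M$ is a counterexample to either statement. We may assume that $M$ is reduced and that $0\in M$. In both cases the shape operators of $M$ are traceless and have rank at most three. Choose $y_0$ and $e$ as in Lemma \ref{far}. Since $A_e\ne0$, after replacing $e$ by $-e$ if necessary, $A_e$ has exactly one positive eigenvalue.

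Apply Lemma \ref{far} with $R=2R_0$ and $r$ large. By Lemma \ref{reduced} there is $x_0\in M\cap B(y_0+re,2R_0)$ with $|P_{x_0}e|\ge c_0$. So $\varphi_{x_0}$ has a nondegenerate critical point $y(x_0)\in M$ of index one with $P_{x_0}(x_0-y(x_0))\ne0$. By \eqref{grad}, its critical value is not constant near $x_0$. We can therefore find $x\in M$ and a nondegenerate critical point $y_*\in M$ of $\varphi_x$, of index one, such that $|y_*-x|^2\notin\cD_M$.

For (1), the signature of $H_{x,y_*}$ is $(1,1)$ or $(2,1)$. By \eqref{trace}, the Hessian at every critical point on a sheet of positive dimension has a positive eigenvalue. So Lemma \ref{nocancel} with $(p,q)=(1,0)$ gives a contradiction.

For (2), the signature of $H_{x,y_*}$ is $(3,1)$. Let $y$ be a critical point on a sheet of dimension at least two. By assumption $A_{x-y}$ is singular, so $H_{x,y}$ has the eigenvalue $1$. By \eqref{trace} the remaining eigenvalues have positive sum. So Lemma \ref{nocancel} with $(p,q)=(2,0)$ gives a contradiction.
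\end{proof}

In the last case we use \eqref{second} to obtain three common squares.

\begin{proposition}\label{six}
A symmetric measure on $\R^6$ has no curved sheet of dimension four.
\end{proposition}

\begin{proof}
Suppose that $M$ is such a sheet. We may assume that it is reduced and that $0\in M$. By Proposition \ref{hyper}, $V(M)=\R^6$.

\emph{Step 1. There are $R_1,c_1>0$ such that every ball $D(x,R_1)\subset M$ contains a point at which}
\begin{equation}\label{full}
\|A_\nu\|>c_1\quad\text{\emph{for all unit normals }}\nu .
\end{equation}
Here $\|\cdot\|$ is the operator norm. If this fails, then some limit $M'$ has at every point a unit normal $\nu$ with $A_\nu=0$. Since the codimension is two and $|A|>0$, this normal is unique up to sign and is locally smooth. Complete it to an orthonormal normal frame $\nu,\xi$ and let $\omega(v)=d\nu(v)\cdot\xi$. The Codazzi equation for $\nu$ reads
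$$
\omega(v)A_\xi w=\omega(w)A_\xi v .
$$
As $A_\xi$ is nonzero and traceless, its rank is at least two, and so $\omega=0$. Thus $\nu$ is locally constant and $M'$ lies in a hyperplane, contrary to $V(M')=\R^6$. We put $\rho=9/c_1$.

\emph{Step 2. Choice of a critical point.} By Proposition \ref{low}(2), some sheet $M_1$ of dimension at least two has an invertible shape operator. It is curved, so $\dim M_1=4$ by Propositions \ref{hyper} and \ref{low}(1). Where $A_\nu$ is invertible, the map $(y,\nu)\mapsto\nu$ from the normal bundle to $\R^6$ is a local diffeomorphism. Hence there is a nonempty open cone of vectors $e$, each of which is normal to $M_1$ at a point where $A_e$ is invertible and has at least two negative eigenvalues.

For almost every $e$, the function $y\mapsto e\cdot y$ has only nondegenerate critical points on $S$, and their values are distinct. The first property follows from Sard's theorem. For the second, note that if $y_1(e)\ne y_2(e)$ are two local branches of nondegenerate critical points, then the function $e\cdot(y_1(e)-y_2(e))$ has the nonzero gradient $y_1(e)-y_2(e)$. Fix a unit vector $e$ in our cone with both properties, and let $y_0\in M_1$ be the corresponding point.

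Let $R=2R_0+R_1$ and $x\in B(y_0+re,R)$. As $r\to\infty$, the functions $(|x|^2-\varphi_x(y))/(2r)$ converge to $e\cdot y$, smoothly on compact sets and uniformly in $x$. So for large $r$ the function $\varphi_x$ has a unique critical point $y(x)$ near $y_0$. It depends analytically on $x$ and tends to $y_0$, and $H_{x,y(x)}/r$ tends to $-A_e$. For large $r$ we have:
\begin{itemize}
\item[(a)] $H_{x,y(x)}$ has signature $(3,1)$ or $(2,2)$, and $\|H_{x,y(x)}^{-1}\|\le1$;
\item[(b)] no other critical point of $\varphi_x$ in $B(y(x),\rho)$ has the same value as $y(x)$.
\end{itemize}
To see (b), observe that such points would accumulate, as $r\to\infty$, at a critical point of $e\cdot y$ with value $e\cdot y_0$. This point must be $y_0$, which contradicts the uniqueness of $y(x)$.

\emph{Step 3. The other critical points on the sphere.} Choose $x_1\in M\cap B(y_0+re,R_0)$ and let $U=D(x_1,R_0+R_1)$. By Lemma \ref{reduced}(2) and \eqref{grad}, $\Phi(x)=|y(x)-x|^2$ is not constant on $U$ if $r$ is large. Condition \eqref{full} is open. So there is $x\in U$ at which both \eqref{full} and the conclusions of Lemma \ref{partners} hold. Write $y=y(x)$. By (a), $\|T\|\le1$.

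Let $y'\ne y$ be a critical point of $\varphi_x$ with value $\Phi(x)$, and put $H'=H_{x,y'}$. By (b) and \eqref{full}, $\|A_{y'-y}\|\ge9$. This operator is traceless and acts on a space of dimension four, so it has an eigenvalue $\ge3$ and an eigenvalue $\le-3$. By \eqref{second},
$$
H'T'v\cdot T'v=T'v\cdot v=Tv\cdot v-A_{y'-y}v\cdot v,\qquad|H'T'v|\le|v| .
$$
Taking for $v$ the corresponding unit eigenvectors, we find $z_+,z_-\in T_{y'}S$ with
$$
H'z_-\cdot z_-\le-2,\qquad H'z_+\cdot z_+\ge2,\qquad|H'z_+|\le1 .
$$
In particular $H'$ has a negative and a positive eigenvalue. Suppose that it has only one positive eigenvalue $h$, counted with multiplicity. Then $h\ge\tr H'\ge1$ by \eqref{trace}. If $t$ is the component of $z_+$ along the corresponding unit eigenvector, then
$$
H'z_+\cdot z_+\le ht^2\le|H'z_+|^2/h\le1,
$$
a contradiction.

Thus the Hessian at every critical point with value $\Phi(x)$ has at least two positive eigenvalues and at least one negative eigenvalue. By (a), Lemma \ref{nocancel} applies with $(p,q)=(2,1)$ and $y_*=y$. It gives $\Phi(x)\in\cD_M$, contrary to Lemma \ref{partners}(1).
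\end{proof}

\begin{proof}[Proof of Theorems \ref{flat} and \ref{main}]
By Propositions \ref{low}(1) and \ref{hyper}, a curved sheet has dimension at least four, and codimension at least two in its affine hull. If $n\le6$ this leaves only four-dimensional sheets in $\R^6$, which are excluded by Proposition \ref{six}. This proves Theorem \ref{flat}.

By Proposition \ref{sheets}, the Hausdorff dimension of $S$ is the largest dimension of a sheet. In each case of Theorem \ref{main}, a sheet of this dimension is an affine plane by Theorem \ref{flat}. Proposition \ref{top} completes the proof.
\end{proof}

\section{Examples and discussion}\label{sec:examples}

\subsection{The discrete factor}

For a measure of polynomial growth, \eqref{sym} is equivalent to the vanishing of $\nabla_xF(\cdot,\sigma)$ on the support for all $\sigma$. Gaussians factor over orthogonal sums. Hence a measure as in Definition \ref{def:split} is symmetric if and only if $\sum\theta_a\delta_a$ is symmetric in $W^\perp$. For $n\le6$, Theorem \ref{main} thus reduces the classification of symmetric measures exactly to the discrete case. With equal weights, discrete symmetric measures correspond to the balanced configurations of \cite{ceks}.

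A measure is symmetric if each point of its support is the only common fixed point of some group of isometries preserving the measure. The converse fails already in the plane.

\begin{example}
Let $\zeta=e^{2\pi i/3}$ and $\Gamma=\Z[\zeta]\subset\C$. Let $u$ and $v$ be positive functions on $\Gamma$ which are periodic under $2\Gamma$ and $(1-\zeta)\Gamma$ respectively. Then $u$ is invariant under the half turn about any point of $\Gamma$, and $v$ is invariant under the rotation by $2\pi/3$ about any such point. By linearity, $\sum_{a\in\Gamma}(u(a)+v(a))\delta_a$ is symmetric. If the twelve sums of a value of $u$ and a value of $v$ are distinct, no nontrivial rotation about a point of $\Gamma$ preserves this measure.
\end{example}

\subsection{Higher dimensions}

One sheet of small dimension is enough to force splitting.

\begin{proposition}
If a symmetric measure on $\R^n$ has a sheet of dimension at most two, then it splits. In particular, a symmetric measure with an atom is discrete.
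\end{proposition}

\begin{proof}
By Theorem \ref{flat}, we may assume that this sheet is a linear subspace $W$. Let $M$ be another sheet and let $x\in M$. The point of $W$ nearest to $x$ is a nondegenerate minimum of $\varphi_x|_W$. By Lemma \ref{nocancel}, with $(p,q)=(1,0)$ if $\dim W=2$, we have $\dist(x,W)^2\in\cD_M$. So $\dist(\cdot,W)$ is constant on $M$, and \eqref{lap} gives $T_xM\subset W$. Thus $W$ has maximal dimension, and Proposition \ref{top} applies.
\end{proof}

The hypothesis on the signatures in Lemma \ref{nocancel} reflects a real phenomenon.

\begin{example}\label{cancel}
Let $\mu$ be the area measure on $\mathbb S^2\times\{0,2\}\subset\R^4$, which is not symmetric. For $x$ in the support, $\mu(B(x,\sqrt s))=\pi s$ for $0<s<8$. The value $s=4$ is critical, with a nondegenerate maximum on one sphere and a nondegenerate minimum on the other, and the two singularities cancel exactly. The same mechanism underlies the uniform cones of Kowalski and Preiss \cite{kow} and of Nimer \cite{nimer}.
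\end{example}

To apply Lemma \ref{nocancel} with $y_*$ on a sheet of dimension $k$ one needs $p+q\ge k-2$. Our arguments supply at most three common squares. In addition, Step 1 of the proof of Proposition \ref{six} is special to codimension two. We have not been able to remove these restrictions.

\begin{question}
Does every symmetric measure on $\R^n$ split? The first undecided cases are sheets of dimension four and five in $\R^7$.
\end{question}

\begin{thebibliography}{99}

\bibitem{aq} M. Agranovsky and E. T. Quinto, Injectivity sets for the Radon transform over circles and complete systems of radial functions, \emph{J. Funct. Anal.} 139 (1996), 383--414.

\bibitem{allard} W. K. Allard, On the first variation of a varifold, \emph{Ann. of Math.} 95 (1972), 417--491.

\bibitem{bryant} R. L. Bryant, Minimal surfaces of constant curvature in $S^n$, \emph{Trans. Amer. Math. Soc.} 290 (1985), 259--271.

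\bibitem{ceks} H. Cohn, N. D. Elkies, A. Kumar and A. Sch\"urmann, Point configurations that are asymmetric yet balanced, \emph{Proc. Amer. Math. Soc.} 138 (2010), 2863--2872.

\bibitem{hor1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{hor3} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{jm} B. Jaye and T. Merch\'an, Small local action of singular integrals on spaces of non-homogeneous type, arXiv:1810.13272.

\bibitem{jnt} B. Jaye, F. Nazarov and X. Tolsa, The measures with an associated square function operator bounded in $L^2$, arXiv:1612.04754.

\bibitem{karp} L. Karp and M. Pinsky, Volume of a small extrinsic ball in a submanifold, \emph{Bull. London Math. Soc.} 21 (1989), 87--92.

\bibitem{kp} B. Kirchheim and D. Preiss, Uniformly distributed measures in Euclidean spaces, \emph{Math. Scand.} 90 (2002), 152--160.

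\bibitem{kow} O. Kowalski and D. Preiss, Besicovitch-type properties of measures and submanifolds, \emph{J. Reine Angew. Math.} 379 (1987), 115--151.

\bibitem{krantz} S. G. Krantz and H. R. Parks, \emph{A Primer of Real Analytic Functions}, 2nd ed., Birkh\"auser, 2002.

\bibitem{mat:cauchy} P. Mattila, Cauchy singular integrals and rectifiability of measures in the plane, \emph{Adv. Math.} 115 (1995), 1--34.

\bibitem{mat:book} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{mp} P. Mattila and D. Preiss, Rectifiable measures in $\R^n$ and existence of principal values for singular integrals, \emph{J. London Math. Soc.} 52 (1995), 482--496.

\bibitem{nimer} A. D. Nimer, Conical 3-uniform measures: a family of new examples and characterizations, \emph{J. Differential Geom.} 121 (2022).

\bibitem{villa} M. Villa, $\Omega$-symmetric measures and related singular integrals, arXiv:1906.10866.

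\end{thebibliography}
\end{document}
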